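\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\bS}{\mathbf S}
\newcommand{\ga}{\mathfrak a}
\newcommand{\e}{\varepsilon}
\newcommand{\sk}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Semigroup bounds and dimension-free bilinear embedding for
divergence-form operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

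\begin{abstract}
Carbonaro and Dragi\v{c}evi\'c proved a dimension-free bilinear embedding
for complex matrices which are $p$-elliptic. We remove the $p$-ellipticity.
On any open set, under Dirichlet boundary conditions, the embedding holds
throughout the interior of the range in which the semigroups are bounded,
with a constant that depends only on the exponents, the ellipticity constants
and the semigroup bounds. Boundedness of the semigroup is also necessary.
For the direct sums of a fixed matrix we characterize the embedding exactly,
in terms of contractivity. It follows that the embedding fails at the
endpoint of $p$-ellipticity, and that the order $1/\Delta_p$ of the known
constant is optimal.
\end{abstract}

\section{Introduction and statement of the main results}

Let $\Omega$ be a nonempty open subset of $\R^n$ and let
$0<\lambda\leq\Lambda$. We write $\cA_{\lambda,\Lambda}(\Omega)$ for the
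class of measurable functions $A:\Omega\to\C^{n,n}$ such that, almost
everywhere,
$$
\Re\sk{A(x)\xi}{\xi}\geq\lambda|\xi|^2,\qquad
|A(x)\xi|\leq\Lambda|\xi|,\qquad\forall\xi\in\C^n.
$$
The form
$$
\ga(u,v)=\int_\Omega\sk{A\nabla u}{\nabla v}_{\C^n},
\qquad u,v\in H_0^1(\Omega),
$$
defines the operator $L_A=-\operatorname{div}(A\nabla)$ with Dirichlet
boundary conditions. The semigroup $P_t^A=\exp(-tL_A)$ is analytic and
contractive on $L^2(\Omega)$, and $(P_t^A)^*=P_t^{A^*}$; see \cite{O}.

Throughout, $q$ is the exponent conjugate to $p\in(1,\infty)$, and $r'$ is the
one conjugate to $r$. Let $N_p(A,B)\in[0,\infty]$ be the best constant in the
\emph{bilinear embedding}
$$
\int_0^\infty\!\!\int_\Omega|\nabla P_t^Af|\,|\nabla P_t^Bg|\,dx\,dt
\leq N_p(A,B)\|f\|_p\|g\|_q,
$$
where $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$. Put also
$$
M_p(A):=\sup_{t>0}\|P_t^A\|_{p\to p}\in[1,\infty].
$$

Dragi\v{c}evi\'c and Volberg \cite{DV} bounded $N_p(A,A)$ independently of
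$n$ for real $A$. For complex matrices, Carbonaro and Dragi\v{c}evi\'c
\cite{CD1} introduced the quantity
$$
\Delta_p(A)=\operatorname*{ess\,inf}_{x\in\Omega}\,\min_{|\xi|=1}
\Re\sk{A(x)\xi}{\xi+(1-2/p)\bar\xi},
$$
called $A$ \emph{$p$-elliptic} when $\Delta_p(A)>0$, and proved the following.

\setcounter{thm}{-1}
\begin{thm}[{\cite[Theorem 1.1]{CD1}}]\label{t:CD}
If $A,B\in\cA_{\lambda,\Lambda}(\R^n)$ and
$\Delta:=\min\{\Delta_p(A),\Delta_p(B)\}>0$, then
$N_p(A,B)\leq20\Lambda/(\lambda\Delta)$.
\end{thm}

This theorem has since been extended to arbitrary open sets with mixed
boundary conditions \cite{CD2}, to Orlicz spaces \cite{KS}, and to operators
with potentials and first-order terms \cite{CD3,Po,MP}. These works use
Bellman functions, and each assumes $p$-ellipticity or an adaptation of it.
In a different direction, the conical square function estimates of Auscher,
Hofmann and Martell \cite{AHM} give an embedding on $\R^n$ in the interior of
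the range of boundedness of the semigroup. Their constants depend on $n$.

\subsection{Bilinear embedding without $p$-ellipticity}

Our main result gives dimension-free constants in this larger range.

\begin{thm}\label{t:main}
Let $1<r<\infty$ and let $p$ lie strictly between $2$ and $r$. Suppose that
$\Omega\subset\R^n$ is open and that $A,B\in\cA_{\lambda,\Lambda}(\Omega)$
satisfy
$$
M_r(A)\leq M,\qquad M_{r'}(B)\leq M
$$
for some $M<\infty$. Then
$$
N_p(A,B)\leq C(p,r,\lambda,\Lambda,M).
$$
The constant does not depend on $n$ or on $\Omega$.
\end{thm}

The proof is in Section~\ref{s:main}. In the opposite direction one has
\begin{equation}\label{e:converse}
M_p(A)\leq2\Lambda N_p(A,A^*).
\end{equation}
This was observed in \cite[Section 1.6]{CD1}. It follows from the identity
$\sk{P_{2t}^Af}{g}=2\int_t^\infty\ga(P_s^Af,P_s^{A^*}g)\,ds$.
Thus dimension-free embeddings and dimension-free semigroup bounds are
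equivalent, except possibly at two exponents.

\begin{cor}\label{c:family}
Let $\cF$ be any family of matrix functions with the same ellipticity
constants $\lambda,\Lambda$, defined on arbitrary open sets of arbitrary
dimensions. Let
$$
J(\cF)=\Big\{p:\sup_{A\in\cF}M_p(A)<\infty\Big\},\qquad
E(\cF)=\Big\{p:\sup_{A\in\cF}N_p(A,A^*)<\infty\Big\}.
$$
Then $J(\cF)$ is an interval and
$\operatorname{int}J(\cF)\subset E(\cF)\subset J(\cF)$.
\end{cor}

Theorem~\ref{t:main} contains Theorem~\ref{t:CD}, apart from the value of the
constant. Indeed, $\Delta_p(A)=\Delta_q(A)$ is a $\Lambda$-Lipschitz function
of $1-2/p$, and $\Delta_r(A)\geq0$ implies $M_r(A)=1$
\cite[Theorem 1.3]{CD1}. So for $p\ne2$ one may take $M=1$, with $r$ depending
only on $p,\Delta,\Lambda$.

The new theorem also applies when the semigroups are not contractive. For
example, let $A(x)=e^{i\phi}\oplus R(x_2,\dots,x_n)$ on $\R^n$, where
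$|\phi|<\pi/2$ and $R$ is real and elliptic. Then
$M_r(A)\leq(\cos\phi)^{-1/2}$ for every $r$. Hence the embedding for such
matrices is dimension-free for all $p\in(1,\infty)$. On the other hand, if
$|1-2/p|>\cos\phi$, then $(P_t^A)_{t>0}$ is not contractive on $L^p$
\cite[Theorem 1.3]{CD1}, so no $p$-elliptic matrix defines the same operator.

\subsection{Connection with contractivity}

At the end of \cite[Section 1.6]{CD1} the authors ask for a direct link
between dimension-free embeddings and contractivity. We give one by letting a
single matrix generate operators in arbitrarily high dimensions. For
$A\in\cA_{\lambda,\Lambda}(\Omega)$ and $k\in\N$ define
$A^{[k]}\in\cA_{\lambda,\Lambda}(\Omega^k)$ by
$$
A^{[k]}(x_1,\dots,x_k)=A(x_1)\oplus\dots\oplus A(x_k).
$$

\begin{thm}\label{t:tensor}
Let $A\in\cA_{\lambda,\Lambda}(\Omega)$, $p>2$ and
$N:=\sup_kN_p\big(A^{[k]},(A^{[k]})^*\big)$. The following are equivalent:
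\begin{enumerate}
\item[(a)] $N<\infty$;
\item[(b)] $(P_t^A)_{t>0}$ is contractive on $L^r(\Omega)$ for some $r>p$.
\end{enumerate}
If (a) holds, then (b) holds for every $r>p$ such that
\begin{equation}\label{e:gap}
r^2\Big(\frac1p-\frac1r\Big)\leq\frac1{2\Lambda N}.
\end{equation}
\end{thm}

The case $p<2$ follows by duality. Thus $E(\cF)=\operatorname{int}J(\cF)$ for
every family $\cF=\{A^{[k]}:k\in\N\}$.

\subsection{Sharpness}

Let $\phi_p=\arccos|1-2/p|$, so that
$\Delta_p(e^{i\phi}I_n)=\cos\phi-\cos\phi_p$. By
\cite[Proposition 1.2]{CD1}, the dimension-free embedding fails for these
matrices when $\Delta_p<0$. We settle the remaining case $\Delta_p=0$ and find
the rate at which the constant blows up.

\begin{cor}\label{c:sharp}
Let $p>2$ and $A_n=e^{i\phi}I_n$ on $\R^n$. If $0<\phi<\phi_p$ and
$\Delta=\cos\phi-\cos\phi_p$, then
$$
\frac{(1-\cos\phi)^2}{4\Delta}\leq\sup_nN_p(A_n,A_n^*)
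\leq\frac{20}{\Delta\cos\phi}.
$$
If $\phi=\phi_p$, then $\sup_nN_p(A_n,A_n^*)=\infty$, although
$M_p(A_n)=M_q(A_n^*)=1$ for all $n$.
\end{cor}

In particular, Theorem~\ref{t:main} is false for $p=r\neq2$, even when $M=1$.

\medskip\noindent\textbf{Comments.}
Three things are not achieved here. The constant in Theorem~\ref{t:main} is
large, and in the $p$-elliptic case Theorem~\ref{t:CD} gives a much better
one. The proof uses domination by the Gauss--Weierstrass semigroup, so it does
not cover the Neumann and mixed conditions of \cite{CD2}. Finally, for a
general family $\cF$ we do not decide whether $E(\cF)$ can contain an endpoint
of $J(\cF)$.

\subsection{Organization of the paper}

Section~\ref{s:prelim} contains the background material, and
Section~\ref{s:outline} describes the method and its sources. The weighted
estimates are in Section~\ref{s:weights}. Theorem~\ref{t:main} and
Corollary~\ref{c:family} are proved in Section~\ref{s:main}, and
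Theorem~\ref{t:tensor} and Corollary~\ref{c:sharp} in Section~\ref{s:tensor}.

\section{More notation and preliminaries}\label{s:prelim}

The letter $C$ denotes constants depending at most on
$p,r,\lambda,\Lambda,M$. Functions on $\Omega$ are extended by zero to $\R^n$.
Let $\bS_\vartheta=\{z\neq0:|\arg z|<\vartheta\}$. For an interval
$I\subset(0,\infty)$ and $f,g\in L^2(\Omega)$ set
$$
\cB_I(f,g)=\int_I\int_\Omega|\nabla P_t^Af|\,|\nabla P_t^Bg|\,dx\,dt.
$$
This is a seminorm in each variable. The energy inequality
$2\lambda\int_0^\infty\|\nabla P_t^Af\|_2^2\,dt\leq\|f\|_2^2$ gives
\begin{equation}\label{e:L2}
\cB_{(0,\infty)}(f,g)\leq\frac1{2\lambda}\|f\|_2\|g\|_2.
\end{equation}
In particular, $\cB_I$ is continuous on $L^2\times L^2$.

\subsection{The heat semigroups}

Let $D$ be the positive Dirichlet Laplacian on $\Omega$ and $H_t=e^{-tD}$. The
operator $D$ is self-adjoint and injective, and
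$\|D^{1/2}u\|_2=\|\nabla u\|_2$. Let $W_t$ be the Gauss--Weierstrass semigroup
on $\R^n$:
$$
W_th(x)=\int_{\R^n}h(x+\sqrt{2t}\,y)\,d\gamma(y),
$$
where $\gamma$ is the standard Gaussian measure. We use three classical facts.

\begin{itemize}
\item \emph{Domination} \cite[Chapter 4]{O}: $|H_tf|\leq W_t|f|$.

\item \emph{Stein's maximal theorem} \cite[Chapter III]{S}: for
$1<\rho<\infty$,
\begin{equation}\label{e:stein}
\big\|\sup_{t>0}W_t|h|\big\|_\rho\leq C_\rho\|h\|_\rho,
\end{equation}
with $C_\rho$ independent of $n$.

\item \emph{Cowling's multiplier theorem} \cite{Co}: for $r>2$ there are
$\vartheta\in(0,\pi/2)$ and $C_r$, depending only on $r$, such that
\begin{equation}\label{e:cowling}
\|m(D)\|_{\rho\to\rho}\leq C_r\sup_{\bS_\vartheta}|m|,
\qquad r'\leq\rho\leq r,
\end{equation}
for every bounded holomorphic function $m$ on $\bS_\vartheta$.
\end{itemize}
The last theorem holds for all symmetric contraction semigroups. Taking direct
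sums shows that its constant does not depend on the semigroup.

Suppose that $\psi$ is holomorphic on $\bS_\vartheta$ and bounded there by a
multiple of $\min\{|z|,|z|^{-1}\}$. Apply \eqref{e:cowling} to the sums
$\sum_j\pm\psi(2^jz)$. Khintchine's inequality and duality give, for
$r'\leq\rho\leq r$,
\begin{equation}\label{e:LP}
\begin{aligned}
\Big\|\Big(\sum_j|\psi(2^jD)f|^2\Big)^{1/2}\Big\|_\rho
&\leq C_{r,\psi}\|f\|_\rho,\\
\Big\|\sum_j\psi(2^jD)h_j\Big\|_\rho
&\leq C_{r,\psi}\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_\rho.
\end{aligned}
\end{equation}

\subsection{Estimates on $L^2$}

\begin{lem}\label{l:L2}
Let $A\in\cA_{\lambda,\Lambda}(\Omega)$ and $s,t>0$. With constants depending
only on $\lambda,\Lambda$:
\begin{enumerate}
\item[(i)] $\|\nabla P_t^A\|_{2\to2}\leq Ct^{-1/2}$;
\item[(ii)] if $u\in H_0^1(\Omega)$, then
$\|\nabla P_t^Au\|_2\leq C\|\nabla u\|_2$, and $P_t^Au\to u$ in
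$H_0^1(\Omega)$ as $t\to0$;
\item[(iii)] if $\varphi$ is a bounded Borel function with
$0\leq\varphi(x)\leq x^{1/2}$, then
$\|P_t^A\varphi(sD)\|_{2\to2}\leq C(s/t)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The numerical range of $L_A$ lies in the closed sector of angle
$\arccos(\lambda/\Lambda)$. Hence $\|L_AP_t^A\|_{2\to2}\leq C/t$, and
ellipticity gives (i).

Put $u_t=P_t^Au$. From $\sk{L_Au_t}{h}=\ga(u,P_t^{A^*}h)$ and (i) we get
$\|L_Au_t\|_2\leq Ct^{-1/2}\|\nabla u\|_2$, and so
$\|u_t-u\|_2\leq Ct^{1/2}\|\nabla u\|_2$. Therefore
$$
\lambda\|\nabla u_t\|_2^2\leq\Re\sk{L_Au_t}{u_t-u}+\Re\ga(u_t,u)
\leq C\|\nabla u\|_2^2+\Lambda\|\nabla u_t\|_2\|\nabla u\|_2.
$$
This gives the bound in (ii). The convergence is clear for $u\in\cD(L_A)$, and
this domain is dense in $H_0^1(\Omega)$.

For (iii), pass to the adjoint and use (i) together with
$\|\varphi(sD)P_t^{A^*}h\|_2\leq s^{1/2}\|\nabla P_t^{A^*}h\|_2$.
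\end{proof}

\section{Outline of the proof of the bilinear embedding}\label{s:outline}

No Bellman function is used. Let $p>2$. The argument has three steps.

\emph{Smooth data.} If $g$ has been smoothed by the heat semigroup for a time
$KT$, with $K$ large, then the embedding over $(0,T)$ holds for \emph{all}
elliptic $A,B$ (Corollary~\ref{c:smooth}). This comes from the weighted energy
method of Gaffney and Davies \cite{Da}, with the weights $(W_sG^a)^{1/a}$. As
functions of $(a,x)$, their logarithms satisfy a Hamilton--Jacobi inequality.
That inequality is known: it is the reverse logarithmic Sobolev inequality
\cite[Section 5.5]{BGL}, which is closely related to Wang's dimension-free
Harnack inequality \cite{W}.

\emph{One scale.} We split a general $g$ into a part which is smooth in this
sense and a part of high frequency. The $L^{r'}$ bound on the semigroup implies
that $P_{T/2}^B$ makes the second part small in $L^q$. Its contribution can
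then be absorbed, which gives the embedding over $(T,2T)$.

\emph{All scales.} We sum over dyadic $T$ by using the Littlewood--Paley
decomposition of $D$. Decay between distant scales is obtained on $L^2$ and
then interpolated, as in the comparison theorems of Kalton, Kunstmann and Weis
\cite{KKW}. The required $L^p$ bound rests on Lemma~\ref{l:davis}, which is
modelled on the Davis decomposition and the Burkholder--Rosenthal inequality
for martingales \cite{Bu}.

\section{Weights generated by the heat semigroup}\label{s:weights}

In this section $A,B\in\cA_{\lambda,\Lambda}(\Omega)$ are arbitrary and $p>2$.
Set
\begin{equation}\label{e:param}
\sigma=\frac p{p-2},\qquad b=\frac{1+\sigma}2,\qquad
\kappa=\frac{\Lambda^2}\lambda,\qquad K=\frac{2\kappa}{b-1}.
\end{equation}
Thus $\sigma$ is conjugate to $p/2$, $1<b<\sigma$, and $(2-q)\sigma=q$.

Fix $s>0$ and a measurable function $G$ on $\R^n$ with
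$0<\inf G\leq\sup G<\infty$. Define
$$
w_a=(W_sG^a)^{1/a},\qquad1\leq a\leq b.
$$
The function $(a,x)\mapsto w_a(x)$ is smooth, takes values in
$[\inf G,\sup G]$, and has bounded first derivatives.

\begin{lem}\label{l:HJ}
We have $\partial_a\log w_a\geq s|\nabla\log w_a|^2$.
\end{lem}

\begin{proof}
Fix $x$ and $a$. The function $\varrho(y)=G(x+\sqrt{2s}\,y)^a/W_sG^a(x)$ is a
probability density with respect to $\gamma$. Let $\mu=\int y\varrho\,d\gamma$.
Differentiating in $a$, and differentiating the heat kernel in $x$, we find
$$
\partial_a\log w_a(x)=\frac1{a^2}\int\varrho\log\varrho\,d\gamma,
\qquad\nabla\log w_a(x)=\frac\mu{a\sqrt{2s}}.
$$
The function $\varrho_0(y)=\exp(\mu\cdot y-|\mu|^2/2)$ is also a probability
density. By Jensen's inequality,
$\int\varrho\log\varrho\,d\gamma\geq\int\varrho\log\varrho_0\,d\gamma=|\mu|^2/2$.
\end{proof}

\begin{prop}\label{p:weighted}
If $s\geq KT$, then for all $f,g\in L^2(\Omega)$,
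$$
\cB_{(0,T)}(f,g)\leq\frac1\lambda
\Big(\int_\Omega|f|^2w_b\Big)^{1/2}
\Big(\int_\Omega\frac{|g|^2}{w_1}\Big)^{1/2}.
$$
\end{prop}

\begin{proof}
Let $\omega=\omega(t,x)$ be a positive $C^1$ function on $[0,T]\times\R^n$.
Assume that $\omega$, $1/\omega$ and the first derivatives of $\omega$ are
bounded, and that
\begin{equation}\label{e:HJ}
\partial_t\log\omega+\kappa|\nabla\log\omega|^2\leq0.
\end{equation}
Put $u=P_t^Af$. For $t>0$ we have $\omega u\in H_0^1(\Omega)$, so
\begin{align*}
\frac d{dt}\int_\Omega\omega|u|^2
&=\int_\Omega|u|^2\partial_t\omega-2\Re\ga(u,\omega u)\\
&\leq\int_\Omega\Big(|u|^2\partial_t\omega-2\lambda\omega|\nabla u|^2
+2\Lambda|u||\nabla u||\nabla\omega|\Big)\\
&\leq\int_\Omega|u|^2\Big(\partial_t\omega
+\kappa\frac{|\nabla\omega|^2}\omega\Big)
-\lambda\int_\Omega\omega|\nabla u|^2.
\end{align*}
Hence
$\lambda\int_0^T\!\int_\Omega\omega|\nabla u|^2\leq\int_\Omega\omega(0,\cdot)|f|^2$.
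The same holds with $B,g$ in place of $A,f$.

Let $c=(1+b)/2$. The hypothesis says that $\kappa T/s\leq b-c=c-1$. By
Lemma~\ref{l:HJ}, both $\omega=w_{b-\kappa t/s}$ and
$\omega=1/w_{1+\kappa t/s}$ satisfy \eqref{e:HJ}. Since $w_a$ is nondecreasing
in $a$, the first is at least $w_c$ and the second is at least $1/w_c$.
Consequently
$$
\lambda\int_0^T\!\!\int_\Omega w_c|\nabla P_t^Af|^2\leq\int_\Omega w_b|f|^2,
\qquad
\lambda\int_0^T\!\!\int_\Omega\frac{|\nabla P_t^Bg|^2}{w_c}
\leq\int_\Omega\frac{|g|^2}{w_1}.
$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{cor}\label{c:smooth}
If $s\geq KT$, $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$, then
$$
\cB_{(0,T)}(f,H_sg)\leq\lambda^{-1}\|f\|_p\|g\|_q.
$$
\end{cor}

\begin{proof}
By \eqref{e:L2} we may assume that $g$ is bounded. Take $G=|g|^{2-q}+\e$ with
$\e>0$. Since $|g|\leq|g|^{q/2}G^{1/2}$, domination and the Cauchy--Schwarz
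inequality give $|H_sg|^2\leq w_1W_s|g|^q$. Hence
$$
\int_\Omega\frac{|H_sg|^2}{w_1}\leq\|g\|_q^q.
$$
By Minkowski's inequality, $w_b\leq(W_s|g|^{(2-q)b})^{1/b}+\e$. As $W_s$ is a
contraction on $L^{\sigma/b}$, the first summand has $L^\sigma$ norm at most
$\|g\|_q^{2-q}$. Therefore
$$
\int_\Omega|f|^2w_b\leq\|f\|_p^2\|g\|_q^{2-q}+\e\|f\|_2^2.
$$
Apply Proposition~\ref{p:weighted} and let $\e\to0$.
\end{proof}

The next lemma allows us to pass from a heat average at a small time to one at
a large time.

\begin{lem}\label{l:davis}
For $0\leq h\in L^\sigma(\R^n)$ and $\tau>0$,
$$
\big\|(h-2W_{2\tau}h)_+\big\|_\sigma^\sigma
\leq C_\sigma\big(\|h\|_\sigma^\sigma-\|W_\tau h\|_\sigma^\sigma\big),
$$
where $C_\sigma$ depends only on $\sigma$.
\end{lem}

\begin{proof}
For $X,Y\geq0$ we have
$$
(X-2Y)_+^\sigma\leq
C_\sigma\big(X^\sigma-Y^\sigma-\sigma Y^{\sigma-1}(X-Y)\big).
$$
Indeed, the expression in parentheses on the right is nonnegative and
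homogeneous of degree $\sigma$. For $X=1$ it is continuous and strictly
positive on $0\leq Y\leq1/2$.

Put $X=h(x)$ and $Y=W_\tau h(y)$, and integrate against $k_\tau(x-y)\,dx\,dy$,
where $k_\tau$ is the kernel of $W_\tau$. The term $Y^{\sigma-1}(X-Y)$ has
integral zero, as one sees by integrating first in $x$. So the right-hand side
becomes $C_\sigma(\|h\|_\sigma^\sigma-\|W_\tau h\|_\sigma^\sigma)$. On the
left, apply Jensen's inequality in $y$ to the convex function
$Y\mapsto(X-2Y)_+^\sigma$.
\end{proof}

\section{Proof of the bilinear embedding (Theorem~\ref{t:main})}\label{s:main}

Since $N_p(A,B)=N_q(B,A)$, we may assume that $2<p<r$. We keep the notation
\eqref{e:param} and the hypotheses of the theorem. By interpolation,
$M_p(A)\leq M$.

\subsection{Estimate at one scale}

\begin{prop}\label{p:one}
For all $T>0$, $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$,
$$
\cB_{(T,2T)}(f,g)\leq C\|f\|_p\|g\|_q.
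$$
\end{prop}

\begin{proof}
Let $\vartheta$ be as in \eqref{e:cowling} and fix $\alpha>1$ with
$\alpha\vartheta<\pi/2$. For $\e>0$, to be chosen below, let
$$
\Pi=\exp\big(-(\e TD)^\alpha\big).
$$
Then
\begin{equation}\label{e:factor}
\Pi=H_{2KT}\,m(TD),\qquad m(z)=\exp\big(2Kz-(\e z)^\alpha\big).
\end{equation}
On $\bS_\vartheta$ we have
$|m(z)|\leq\exp\big(2K|z|-\e^\alpha\cos(\alpha\vartheta)|z|^\alpha\big)$, which
is bounded because $\alpha>1$. Hence $\|m(TD)\|_{q\to q}\leq C_\e$, where
$C_\e$ depends only on $\e,p,r,\lambda,\Lambda$.

Consider $V=P_{T/2}^B(I-\Pi)$. Since $1-e^{-x^\alpha}\leq x^{1/2}$,
Lemma~\ref{l:L2}(iii) gives $\|V\|_{2\to2}\leq C\e^{1/2}$. Since
$|1-e^{-z^\alpha}|\leq2$ on $\bS_\vartheta$, we also have
$\|V\|_{r'\to r'}\leq2C_rM$. As $r'<q<2$, the Riesz--Thorin theorem allows us
to fix $\e=\e(p,r,\lambda,\Lambda,M)$ so that, for all $T$,
\begin{equation}\label{e:small}
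\|V\|_{2\to2}\leq\frac1{4M},\qquad\|V\|_{q\to q}\leq\frac1{4M}.
\end{equation}

For $\eta>0$ introduce the norms $\|f\|_X=\|f\|_p+\eta\|f\|_2$ and
$\|g\|_Y=\|g\|_q+\eta\|g\|_2$. Let $\Gamma$ be the best constant such that
$$
\cB_{(T,2T)}(f,g)\leq\Gamma\|f\|_X\|g\|_Y
\qquad\text{for all }T,f,g.
$$
It is finite by \eqref{e:L2}. We split $g=\Pi g+(I-\Pi)g$. By
\eqref{e:factor} and Corollary~\ref{c:smooth},
$$
\cB_{(T,2T)}(f,\Pi g)\leq\cB_{(0,2T)}\big(f,H_{2KT}m(TD)g\big)
\leq\lambda^{-1}C_\e\|f\|_p\|g\|_q.
$$
The interval $(T/2,3T/2)$ is covered by $(T/2,T]$ and $(T,2T)$. So the
semigroup law and \eqref{e:small} give
\begin{align*}
\cB_{(T,2T)}\big(f,(I-\Pi)g\big)
&=\cB_{(T/2,3T/2)}\big(P_{T/2}^Af,Vg\big)\\
&\leq2\Gamma\|P_{T/2}^Af\|_X\|Vg\|_Y
\leq\frac\Gamma2\|f\|_X\|g\|_Y.
\end{align*}
Thus $\Gamma\leq\lambda^{-1}C_\e+\Gamma/2$, that is,
$\Gamma\leq2\lambda^{-1}C_\e$. This bound does not depend on $\eta$, and we let
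$\eta\to0$.
\end{proof}

\subsection{Summation over the scales}

Let $\Xi:\Omega\times(0,\infty)\to\C^{n,n}$ be measurable, with operator norm
at most $1$ at every point. For $j\in\Z$ define a bounded operator $S_j$ on
$L^2(\Omega)$ by
$$
\sk{S_jf}{g}=\int_{2^j}^{2^{j+1}}\!\!\int_\Omega
\sk{\Xi\nabla P_t^Af}{\nabla P_t^Bg}_{\C^n}dx\,dt.
$$
For given $f,g$ one can choose $\Xi$, of rank at most one, so that the
integrand equals $|\nabla P_t^Af||\nabla P_t^Bg|$. It therefore suffices to
prove that
\begin{equation}\label{e:goal}
\Big\|\sum_jS_j\Big\|_{p\to p}\leq C,
\end{equation}
where $j$ runs over an arbitrary finite subset of $\Z$, which we now fix, and
$C$ depends neither on this set nor on $\Xi$.

We record two properties of $S_j$. By Proposition~\ref{p:one},
\begin{equation}\label{e:Sp}
\|S_j\|_{p\to p}\leq C.
\end{equation}
Next, if $G\geq0$ is bounded and $s\geq2^{j+1}K$, then
\begin{equation}\label{e:Sw}
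\int_\Omega|S_jf|^2\,W_sG\leq\lambda^{-2}\int_\Omega|f|^2\,(W_sG^b)^{1/b}.
\end{equation}
To see this, apply Proposition~\ref{p:weighted} with $T=2^{j+1}$, the function
$G+\e$ in place of $G$, and $g=w_1S_jf$. Then let $\e\to0$.

Let $R_i=H_{2^i}-H_{2^{i+1}}$. As $D$ is injective, $\sum_{i\in\Z}R_i=I$
strongly on $L^2$. Hence, as a strong limit of the sums over
$|k|,|l|\leq L$ when $L\to\infty$,
\begin{equation}\label{e:decomp}
\sum_jS_j=\sum_{k,l\in\Z}U_{k,l},\qquad
U_{k,l}:=\sum_jR_{j+k}S_jR_{j+l}.
\end{equation}

\begin{lem}\label{l:U2}
We have $\|U_{k,l}\|_{2\to2}\leq C2^{-(|k|+|l|)/2}$.
\end{lem}

\begin{proof}
Write $R_i=Q_i^2$, where $Q_i=\varphi(2^iD)$ and
$\varphi(x)=(e^{-x}-e^{-2x})^{1/2}$. Then $\sum_i\|Q_if\|_2^2=\|f\|_2^2$ and
$\varphi(x)\leq\min\{x^{1/2},x^{-1/2}\}$. For $2^j<t<2^{j+1}$ we have
$$
\|\nabla P_t^AQ_{j+l}\|_{2\to2}\leq C2^{-j/2}2^{-|l|/2}.
$$
If $l\geq0$, this follows from Lemma~\ref{l:L2}(ii) and
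$\|D^{1/2}Q_{j+l}\|_{2\to2}\leq2^{-(j+l)/2}$. If $l<0$, write
$P_t^A=P_{t/2}^AP_{t/2}^A$ and use Lemma~\ref{l:L2}(i) and (iii). The same
estimate holds for $B$, so
$$
\big|\sk{S_jR_{j+l}f}{R_{j+k}g}\big|
\leq C2^{-(|k|+|l|)/2}\|Q_{j+l}f\|_2\|Q_{j+k}g\|_2.
$$
Sum over $j$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{l:Up}
For every $p\in(2,r)$ we have $\|U_{k,l}\|_{p\to p}\leq C(1+|k|)$.
\end{lem}

\begin{proof}
Let $f\in L^2\cap L^p$ with $\|f\|_p=1$. Put $f_j=R_{j+l}f$, $F_j=S_jf_j$ and
$s_j=2^{j+k-1}$. By \eqref{e:LP}, \eqref{e:Sp} and $p>2$,
\begin{equation}\label{e:fj}
\Big\|\sum_j|f_j|^2\Big\|_{p/2}\leq C,\qquad
\sum_j\|F_j\|_p^p\leq C\sum_j\|f_j\|_p^p\leq C.
\end{equation}
We have $R_{j+k}=\psi(2^{j+k}D)H_{s_j}$ with $\psi(z)=e^{-z/2}(1-e^{-z})$.
Also $|H_{s_j}F_j|^2\leq W_{s_j}|F_j|^2$. So \eqref{e:LP} and duality yield
\begin{equation}\label{e:dual}
\|U_{k,l}f\|_p^2\leq C\Big\|\sum_jW_{s_j}|F_j|^2\Big\|_{p/2}
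=C\sup_G\sum_j\int_\Omega|F_j|^2\,W_{s_j}G,
\end{equation}
where $G$ runs over the bounded nonnegative functions on $\R^n$ with
$\|G\|_\sigma\leq1$. Fix such a $G$.

Let $\nu$ be the least positive integer with $2^{k+\nu-2}\geq K$. Then
$\nu\leq C(1+|k|)$. Put
$$
s_j'=s_j+2(s_{j+\nu}-s_j),\qquad
d_j=\big(W_{s_j}G-2W_{s_j'}G\big)_+.
$$
Then $s_j'\geq s_{j+\nu}\geq2^{j+1}K$ and
\begin{equation}\label{e:split}
W_{s_j}G\leq2W_{s_j'}G+d_j.
\end{equation}
We estimate the contributions of the two terms separately.

For the first, use \eqref{e:Sw}, H\"older's inequality, \eqref{e:fj}, and
\eqref{e:stein} with the exponent $\sigma/b>1$:
$$
\sum_j\int_\Omega|F_j|^2\,W_{s_j'}G
\leq\lambda^{-2}\Big\|\sum_j|f_j|^2\Big\|_{p/2}
\Big\|\sup_{t>0}W_tG^b\Big\|_{\sigma/b}^{1/b}\leq C.
$$
For the second, apply Lemma~\ref{l:davis} with $h=W_{s_j}G$ and
$\tau=s_{j+\nu}-s_j$. The resulting sum telescopes along each residue class
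modulo $\nu$:
$$
\sum_j\|d_j\|_\sigma^\sigma
\leq C_\sigma\sum_{j\in\Z}
\Big(\|W_{s_j}G\|_\sigma^\sigma-\|W_{s_{j+\nu}}G\|_\sigma^\sigma\Big)
\leq C_\sigma\nu.
$$
By H\"older's inequality and \eqref{e:fj},
$$
\sum_j\int_\Omega|F_j|^2d_j
\leq\Big(\sum_j\|F_j\|_p^p\Big)^{2/p}
\Big(\sum_j\|d_j\|_\sigma^\sigma\Big)^{1/\sigma}\leq C\nu^{1/\sigma}.
$$
Inserting these bounds into \eqref{e:dual} through \eqref{e:split} proves the
lemma.
\end{proof}

\subsubsection*{Summary}

Apply Lemma~\ref{l:Up} with the exponent $(p+r)/2$ in place of $p$, and
interpolate with Lemma~\ref{l:U2}. We obtain $\delta=\delta(p,r)>0$ such that
$$
\|U_{k,l}\|_{p\to p}\leq C(1+|k|)2^{-\delta(|k|+|l|)}.
$$
These bounds are summable over $k,l\in\Z$. By \eqref{e:decomp} this proves
\eqref{e:goal}, and with it Theorem~\ref{t:main}. \qed

\begin{proof}[Proof of Corollary~\ref{c:family}]
By interpolation, $J(\cF)$ is an interval containing $2$. We have $2\in E(\cF)$
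by \eqref{e:L2}. If $p\neq2$ is an interior point of $J(\cF)$, choose
$r\in J(\cF)$ with $p$ strictly between $2$ and $r$. Since
$M_{r'}(A^*)=M_r(A)$, Theorem~\ref{t:main} gives $p\in E(\cF)$. The other
inclusion follows from \eqref{e:converse}.
\end{proof}

\section{Proof of the contractivity result (Theorem~\ref{t:tensor})}
\label{s:tensor}

If $u_1,\dots,u_k\in\cD(L_A)$, then $u_1\otimes\dots\otimes u_k$ lies in the
domain of $L_{A^{[k]}}$, which acts on it as the sum of the $k$ copies of
$L_A$. One checks this by testing against tensor products of functions in
$C_c^\infty(\Omega)$, whose span is dense in $H_0^1(\Omega^k)$. Therefore
\begin{equation}\label{e:tensor}
P_t^{A^{[k]}}=P_t^A\otimes\dots\otimes P_t^A.
\end{equation}
If (b) holds, Fubini's theorem gives
$M_r(A^{[k]})=M_{r'}\big((A^{[k]})^*\big)=1$ for all $k$. So (a) follows from
Theorem~\ref{t:main}. It remains to prove that (a) and \eqref{e:gap} imply
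contractivity on $L^r$.

\subsection{Strict $L^p$-dissipativity}

For $p>2$ let
$\cD_p=\{u\in H_0^1(\Omega):|u|^{p-2}u\in H_0^1(\Omega)\}$. We use a theorem of
Nittka \cite[Theorem 4.1]{N}, in the form given in \cite[Section 7.1]{CD1}:
\emph{for $r>2$, the semigroup $(P_t^A)_{t>0}$ is contractive on $L^r(\Omega)$
if and only if}
\begin{equation}\label{e:nittka}
\Re\ga\big(h,|h|^{r-2}h\big)\geq0,\qquad\forall h\in\cD_r.
\end{equation}

For $h\in H_0^1(\Omega)$ and $c\geq1$ write $h_c=|h|^{c-1}h$. On $\{h\neq0\}$
let $\bar h\nabla h/|h|=\xi+i\eta$ with $\xi,\eta$ real, and put
$X_c=c\xi+i\eta$. If $h_c\in H_0^1(\Omega)$, the chain rule gives
\begin{equation}\label{e:chain}
\nabla h_c=|h|^{c-2}h\,X_c\quad\text{a.e. on }\{h\neq0\},
\end{equation}
while $\nabla h_c=0$ a.e. on $\{h=0\}$. Note that, for $c,c'\geq1$,
\begin{equation}\label{e:X}
|\nabla h|\leq|X_c|\leq c|\nabla h|,\qquad
|X_c-X_{c'}|\leq|c-c'|\,|\nabla h|.
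\end{equation}

\begin{prop}\label{p:dissip}
Suppose that $N<\infty$. If $u\in\cD_p$ and $v=|u|^{p-2}u$, then
$$
\int_\Omega|\nabla u||\nabla v|\leq2N\Re\ga(u,v).
$$
\end{prop}

\begin{proof}
We have $\|u\|_p^p=\|v\|_q^q=\sk uv<\infty$. By homogeneity we may assume that
this number is $1$. Put $u_t=P_t^Au$, $v_t=P_t^{A^*}v$ and
$e(t)=\int_\Omega|\nabla u_t||\nabla v_t|$. By \eqref{e:chain} and
\eqref{e:X}, $e(0)>0$. By Lemma~\ref{l:L2}(ii), $e(t)\to e(0)$ as $t\to0$, and
$$
\sk{u_t}{v_t}=\sk{P_{2t}^Au}{v}
=1-\int_0^{2t}\ga(u_\tau,v)\,d\tau=1-2t\,\ga(u,v)+o(t).
$$

We test the embedding on $u^{\otimes k}$ and $v^{\otimes k}$, whose norms in
$L^p$ and $L^q$ equal $1$. By the Cauchy--Schwarz inequality,
$$
|\nabla u_t^{\otimes k}|\,|\nabla v_t^{\otimes k}|
\geq\sum_{i=1}^k|\nabla u_t(x_i)||\nabla v_t(x_i)|
\prod_{j\neq i}|u_t(x_j)||v_t(x_j)|.
$$
Integrate over $\Omega^k\times(0,\infty)$ and use \eqref{e:tensor}:
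$$
N\geq\int_0^\infty k\,e(t)\,|\sk{u_t}{v_t}|^{k-1}dt
=\int_0^\infty e(\tau/k)\,\big|\sk{u_{\tau/k}}{v_{\tau/k}}\big|^{k-1}d\tau.
$$
Letting $k\to\infty$, Fatou's lemma gives
$$
N\geq e(0)\int_0^\infty\exp\big(-2\tau\Re\ga(u,v)\big)\,d\tau.
$$
Hence $\Re\ga(u,v)>0$ and $e(0)\leq2N\Re\ga(u,v)$.
\end{proof}

\subsection{Passing from $p$ to $r$}

Assume (a). Let $r>p$ satisfy \eqref{e:gap} and let $h\in\cD_r$.

First we check that $h_c\in H_0^1(\Omega)$ for $1\leq c\leq r-1$. Take a smooth
compactly supported function $\chi$ on $[0,\infty)$ which equals $1$ near $0$.
Then $h_c=\Phi_1(h)+\Phi_2(h_{r-1})$, where
$$
\Phi_1(\zeta)=\chi(|\zeta|)|\zeta|^{c-1}\zeta,\qquad
\Phi_2(\zeta)=\big(1-\chi(|\zeta|^{1/(r-1)})\big)|\zeta|^{c/(r-1)-1}\zeta.
$$
Both functions are Lipschitz, of class $C^1$, and vanish at the origin. So
composition with them preserves $H_0^1(\Omega)$.

Now let $a=r/p$, so that $1<a<r-a<r-1$. The function $u=h_a$ satisfies
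$|u|^{p-2}u=h_{r-a}$, and therefore belongs to $\cD_p$. Put
$\mathcal E=\int_\Omega|h|^{r-2}|\nabla h|^2$. By \eqref{e:chain},
\eqref{e:X} and Proposition~\ref{p:dissip},
$$
\mathcal E\leq\int_\Omega|\nabla h_a||\nabla h_{r-a}|
\leq2N\Re\ga(h_a,h_{r-a})<\infty.
$$
Again by \eqref{e:X},
\begin{align*}
\big|\sk{AX_a}{X_{r-a}}-\sk{AX_1}{X_{r-1}}\big|
&\leq\Lambda|X_a-X_1||X_{r-a}|+\Lambda|X_1||X_{r-a}-X_{r-1}|\\
&\leq\Lambda r(a-1)|\nabla h|^2.
\end{align*}
Multiply by $|h|^{r-2}$ and integrate. We obtain
$$
\Re\ga(h,h_{r-1})\geq\Re\ga(h_a,h_{r-a})-\Lambda r(a-1)\mathcal E
\geq\Big(\frac1{2N}-\Lambda r(a-1)\Big)\mathcal E.
$$
Since $r(a-1)=r^2(1/p-1/r)$, the right-hand side is nonnegative by
\eqref{e:gap}. Thus \eqref{e:nittka} holds, and Theorem~\ref{t:tensor} is
proved. \qed

\subsection{Sharpness}

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
Let $0<\phi\leq\phi_p$ and $A=e^{i\phi}$ on $\R$. Then $A^{[n]}=A_n$ and
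$\Lambda=1$. By \cite[Theorem 1.3]{CD1}, the semigroup associated with $A_n$ is
contractive on $L^r$ exactly when $\Delta_r(A_n)\geq0$. For $r\geq2$ this means
$$
r\leq r_0:=\frac2{1-\cos\phi}.
$$

If $\phi=\phi_p$, then $r_0=p$. So the semigroups are contractive on $L^p$, but
condition (b) of Theorem~\ref{t:tensor} fails. Hence $N=\infty$.

If $\phi<\phi_p$, Theorem~\ref{t:CD} gives the upper bound, so $N<\infty$. By
Theorem~\ref{t:tensor}, inequality \eqref{e:gap} fails for every $r>r_0$.
Letting $r\to r_0$ and using $\Delta=2/p-2/r_0$, we get
$r_0^2\Delta\geq1/N$. This is the lower bound.
\end{proof}

\end{document}
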